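\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}
\title{On the characterization of the ball by tangent sections of
constant width\footnote{Keywords: constant width, non-central sections,
umbilic, equichordal point. AMS classification: 52A20, 52A15.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\small\noindent
{\bf Abstract:} Let $K$ and $L$ be convex bodies in $\R^n$, $n\geq 3$, with
$L$ in the interior of $K$. We show that $K$ is a ball if every supporting
hyperplane of $L$ cuts $K$ in a body of constant width. The width may depend
on the hyperplane, and no smoothness or symmetry is assumed. This extends the
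theorem of S\"uss and Montejano to sections with no common point. The proof
rests on the existence of a generalized umbilic on every closed, strictly
convex $C^1$ surface. The analogous statement for equichordal sections,
conjectured by Aguilar-Arteaga, Ayala-Figueroa, Jer\'onimo-Castro and
Morales-Amaya, is false: we give an algebraic counterexample.\par}

\section{Results}
A convex body has {\it constant width} if the distance between two parallel
supporting hyperplanes does not depend on their direction. This property is
inherited by orthogonal projections, but in general not by sections. By a
theorem of S\"uss in $\R^3$, extended by Montejano to all dimensions
$n\geq3$, a convex body whose hyperplane sections through a fixed interior
point all have constant width is a ball; see \cite{Montejano,MMO}.

A recurrent problem in geometric tomography is to decide whether such a
theorem survives when the hyperplanes through a point are replaced by the
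supporting hyperplanes of an inner convex body $L$. Bianchi and Gruber proved
that ellipsoidal sections of this kind still characterize the ellipsoid
\cite{BG}. Barker and Larman conjectured the same for centrally symmetric
sections \cite{BL}; see \cite{Morales,Zawalski}. For volumes the
characterization is lost: there is a non-spherical body in $\R^4$ whose
sections tangent to an inner ball all have the same volume \cite{Counter}.
For constant width, the best results known to us are those of
Aguilar-Arteaga, Ayala-Figueroa, Jer\'onimo-Castro and Morales-Amaya
\cite[Theorems 3 and 4]{AAJM}. They obtain a ball in $\R^3$ under the
additional assumption that the widths of different sections agree, either
for all planes parallel to a common line, or for all planes through a common
point of a surrounding convex surface. We settle the constant width problem
with no additional assumption and in every dimension.

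A {\it convex body} is a compact convex set with non-empty interior. It is
{\it smooth} if it has only one supporting hyperplane at each boundary point;
its boundary is then $C^1$. We write $h_C$ for the support function of a
compact convex set $C$.

\begin{theorem}\label{main}
Let $K,L\subset\R^n$, $n\geq3$, be convex bodies with
$L\subset\operatorname{int}K$. Suppose that $K\cap H$ has constant width in
$H$ for every supporting hyperplane $H$ of $L$. Then $K$ is a ball.
\end{theorem}

\begin{remark}
Conversely, a ball satisfies the hypothesis for every $L$ in its interior.
The hypotheses of \cite{AAJM} are much more restrictive, since they force $L$
to be a ball concentric with $K$.
\end{remark}

One cannot discard a set of directions of small positive measure:

\begin{example}
Let $K$ be the unit ball with a small cap cut off, and let $L$ be the
concentric ball of radius $1/2$. The sections tangent to $L$ are balls, except
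for a set of directions whose measure tends to $0$ with the size of the cap.
\end{example}

An interior point of a convex body is {\it equichordal} if all chords through
it have the same length. This is the analogue of constant width for the radial
function. Conjecture 2 of \cite{AAJM} states that if
$L\subset\operatorname{int}K\subset\R^3$ is strictly convex, and every section
of $K$ tangent to $L$ has the contact point as an equichordal point, then $K$
and $L$ are concentric balls. The two sheets of a Cartesian oval of revolution
disprove it:

\begin{example}\label{oval}
Let $P(z)=(|z|^2-2)^2-1-\varepsilon z_n$ on $\R^n$. For $\varepsilon=0$ the
zero set consists of the spheres of radii $1$ and $\sqrt3$, on which
$\nabla P\neq0$. For small $\varepsilon\neq0$ it therefore contains two
hypersurfaces, $C^2$-close to these spheres, which bound strictly convex
bodies $L\subset\operatorname{int}K$. Let $p\in\partial L$ and let $e$ be a
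unit vector tangent to $\partial L$ at $p$. The terms of degree $0$ and $1$ in
$P(p+te)$ vanish, so
$$P(p+te)=t^2\big[(t+2\,p\cdot e)^2-(4-2|p|^2)\big].$$
The chord of $K$ on this line thus has length $2\sqrt{4-2|p|^2}$, whatever
$e$ is. Neither body is a ball. Indeed, on a sphere $|z|^2-2$ agrees with an
affine function $\ell$. If $\ell^2-1-\varepsilon z_n$ vanishes on the sphere,
its quadratic part is a multiple of $|z|^2$. Then $\ell$ is constant and
$\varepsilon=0$.
\end{example}

Let now $K\subset\R^3$ be any smooth and strictly convex body. Its outer unit
normal $\nu:\partial K\to S^2$ is a homeomorphism. By Alexandrov's theorem
\cite{Alexandrov}, \cite[Theorem 13.51]{RW}, there is a dense set
$\mathcal A\subset\partial K$ such that $\nu$ is differentiable at each
$y\in\mathcal A$, with a symmetric positive semidefinite differential $S_y$ on
the tangent plane $T_y=\nu(y)^\perp$. We extend $S_y$ by zero on $\nu(y)$, and
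identify symmetric operators with bilinear forms. Let $\Pi_y$ be the
orthogonal projection onto $T_y$. For every $y\in\partial K$, let
$\mathcal P(y)$ be the set of all limits
$$(Q,\beta)=\lim_{j\to\infty}\frac{(S_{y_j},1)}{1+\tr S_{y_j}},
\qquad y_j\in\mathcal A,\quad y_j\to y.$$
The following statement provides a substitute for an umbilic.

\begin{theorem}\label{umbilic}
Let $K\subset\R^3$ be a smooth and strictly convex body. There are a point
$y\in\partial K$ and numbers $\kappa,\beta\geq0$, with $2\kappa+\beta=1$, such
that $(\kappa\Pi_y,\beta)$ lies in the convex hull of $\mathcal P(y)$.
\end{theorem}

\begin{remark}
For a $C^2$ surface this is the classical existence of an umbilic, and the
proof uses the same topological fact. Taking the convex hull of limits of
derivatives is Clarke's construction \cite{Clarke}; our normalization allows
infinite curvature. The use of an umbilic to recognize the ball goes back to
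Nakajima's theorem on bodies of constant width and constant brightness. See
\cite{Howard,HH} for that theorem and its non-smooth versions.
\end{remark}

To prove Theorem \ref{main}, we differentiate the width as the plane rolls on
$L$. Such a variation is classical for volumes, as in Dupin's theorem on
floating bodies. Here it shows that $K$ is smooth, and it gives an identity
between any two points of a section. This identity imposes linear conditions
on the curvature, which therefore hold at the point given by Theorem
\ref{umbilic}. Near that point the same identity becomes a differential
inequality, and an argument of Gronwall type shows that $\partial K$ is
spherical there. Basic facts on convex bodies are taken from \cite{Schneider}.

\section{Proof of Theorem \ref{umbilic}}
The pairs $(S_y,1)/(1+\tr S_y)$ lie in the compact convex set defined by
$Q\geq0$, $\beta\geq0$ and $\tr Q+\beta=1$. Hence each $\mathcal P(y)$ is
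non-empty, and the graph of $\mathcal P$ is compact. For
$(Q,\beta)\in\mathcal P(y)$ we have $Q\nu(y)=0$, and we put
$Q^\circ=Q-\frac12(\tr Q)\Pi_y$. It suffices to find $y$ such that $0$ is a
convex combination of these operators $Q^\circ$.

Suppose that there is no such point. By separation, for each $y$ there is a
symmetric operator $\Xi_y$ on $\R^3$ with $\tr(\Xi_yQ^\circ)>0$ for all
$(Q,\beta)\in\mathcal P(y)$. Since the graph is compact, the same operator
works for all points near $y$. A partition of unity gives a continuous field
$\Xi$ of symmetric operators such that
$$\tr\big(\Xi(y)Q^\circ\big)>0\quad\text{for all }y\in\partial K
\text{ and }(Q,\beta)\in\mathcal P(y).$$
As $Q^\circ$ is traceless and vanishes on $\nu(y)$, the restriction of the
form $\Xi(y)$ to $T_y$ has two distinct eigenvalues. The eigenline of the
larger one depends continuously on $y$. Since $T_y=T_{\nu(y)}S^2$ and $\nu$ is
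a homeomorphism, we obtain a continuous field of tangent lines on $S^2$. No
such field exists. \qed

\section{Proof of Theorem \ref{main}}
It is enough to treat $n=3$. Indeed, let $E$ be a three-dimensional linear
subspace. A supporting hyperplane of $L$ whose normal lies in $E$ is invariant
under translation by $E^\perp$. Its section of $K$ therefore projects onto the
corresponding section of the orthogonal projection $K|E$. Thus $K|E$ and $L|E$
satisfy the hypothesis in $E$. If every $K|E$ is a ball, the even part of
$h_K$ is constant on the unit sphere and its odd part is linear, so $K$ is a
ball.

Let $n=3$. Let $D$ be the diameter of $K$, and choose $\eta>0$ so that the
$\eta$-neighbourhood of $L$ lies in $K$. For $N\in S^2$ put
$$H_N=\{z:\ z\cdot N=h_L(N)\},\qquad F_N=L\cap H_N,\qquad K_N=K\cap H_N,$$
and let $w=w(N)\geq2\eta$ be the width of $K_N$. For $z\in\partial K$ put
$$\psi_z(N)=z\cdot N-h_L(N),\qquad \Lambda_z=\{N\in S^2:\ z\in H_N\}.$$
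The one-sided derivative of $\psi_z$ at $N$ in a direction $u\perp N$ is
$$\varphi_z(u)=z\cdot u-h_{F_N}(u).$$
We shall use three elementary facts.
\begin{itemize}
\item[(a)] The convex cone $\{\psi_z\geq0\}$ has interior points because
$z\notin L$, and contains no line because $L$ has interior points. Its
boundary meets $S^2$ in $\Lambda_z$. So $\Lambda_z$ is a rectifiable Jordan
curve without antipodal pairs, and it is not contained in the union of a great
circle and a finite set.
\item[(b)] Let $N\in\Lambda_z$. Since $z\notin F_N$, the concave function
$\varphi_z$ takes both signs. It has exactly two zeros on the unit circle of
$N^\perp$ and changes sign at each. In particular $\psi_z$ takes both signs in
every neighbourhood of $N$. Hence, if $z_j\to z$ in $\partial K$, there are
$N_j\in\Lambda_{z_j}$ with $N_j\to N$.
\item[(c)] A line that meets $K$ and has distance at least $\eta/2$ from $L$
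lies in exactly two planes $H_{N_+}$ and $H_{N_-}$. Moreover
$|N_+\times N_-|\geq s_0$, where $s_0>0$ is independent of the line. To see
this, project along the line: the image of $L$ contains a disc of fixed
radius, and its points are at distances between $\eta/2$ and $D$ from the
image of the line.
\end{itemize}

A plane body of constant width is strictly convex. By (c), a segment in
$\partial K$ would lie in the boundary of some $K_N$. So $K$ is strictly
convex, and $h_K$ is $C^1$ away from the origin.

For a unit vector $e\perp N$, let $x(e)$ be the point of $K_N$ with outer
normal $e$. Constant width gives $x(e)-x(-e)=we$. Put
$$I(e)=\{A\in\R:\ e+AN\text{ is an outer normal of }K\text{ at }x(e)\}.$$
A supporting line of $K_N$ lies in a supporting plane of $K$, so $I(e)$ is a
non-empty closed interval. For $A\in I(e)$ and $p\in F_N$, the choice of
$\eta$ gives
\begin{equation}\label{bounds}
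\eta\sqrt{1+A^2}\leq (x(e)-p)\cdot e\leq D.
\end{equation}

\begin{lemma}\label{variation}
The function $w$ is Lipschitz. At each $N$ it has a one-sided derivative
$G(u)$ in every direction $u\perp N$. For every unit vector $e\perp N$, with
$x=x(e)$ and $y=x(-e)$,
\begin{equation}\label{G}
G(u)=\min_{A\in I(e)}A\,\varphi_x(u)+\min_{B\in I(-e)}B\,\varphi_y(u).
\end{equation}
\end{lemma}
\begin{proof}
We have $h_K(e+AN)-Ah_L(N)\geq x(e)\cdot e$, with equality exactly when
$A\in I(e)$. Therefore
$$w(N)=\min_{|A|,|B|\leq D/\eta}
\big[h_K(e+AN)+h_K(-e+BN)-(A+B)h_L(N)\big],$$
and the minimizers form $I(e)\times I(-e)$. Choosing $e$ locally as a smooth
function of $N$, we see that $w$ is Lipschitz.

Let $N$ move with velocity $u$. The bracket has a one-sided first order
expansion that is uniform in $(A,B)$, with coefficients continuous in $(A,B)$.
So the derivative of the minimum is the least of the derivatives at the
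minimizers, as in Danskin's theorem \cite{Danskin}. At a minimizer the
derivative equals
$$x\cdot(\dot e+Au)+y\cdot(-\dot e+Bu)-(A+B)h_{F_N}(u).$$
Since $(x-y)\cdot\dot e=w\,e\cdot\dot e=0$, this is
$A\varphi_x(u)+B\varphi_y(u)$.
\end{proof}

\begin{lemma}\label{smooth}
The body $K$ is smooth.
\end{lemma}
\begin{proof}
Suppose that the normal cone $\mathcal N$ of $K$ at $y$ has dimension at least
$2$. For $N\in\Lambda_y$, let $E_N$ be the set of unit vectors $e$ such that
$-e$ lies in the projection of $\mathcal N$ onto $N^\perp$. For $e\in E_N$ we
have $x(-e)=y$, and so
$$\varphi_{x(e)}(u)=\varphi_y(u)+w\,u\cdot e.$$

{\it First case: $\dim\mathcal N=2$.} By (a) we can choose $N\in\Lambda_y$
neither in the plane of $\mathcal N$ nor orthogonal to it. Then $E_N$ is an
arc of positive length, and on it $I(-e)=\{b\cdot e\}$ for a fixed non-zero
vector $b\perp N$. Let $e_0$ be interior to $E_N$. By \eqref{bounds},
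$\varphi_{x(e_0)}(e_0)>0>\varphi_y(e_0)$. Take independent vectors
$u_1,u_2\perp N$ close to $e_0$, and put $c_i=\varphi_y(u_i)\neq0$. For $e$
near $e_0$ and $A=\min I(e)$, formula \eqref{G} reads
$$G(u_i)=A\,(c_i+w\,u_i\cdot e)+c_i\,b\cdot e,\qquad i=1,2.$$
Eliminating $A$ gives
$$\big(G(u_1)-c_1\,b\cdot e\big)(c_2+w\,u_2\cdot e)=
\big(G(u_2)-c_2\,b\cdot e\big)(c_1+w\,u_1\cdot e).$$
This identity between trigonometric polynomials holds on an arc, hence on the
whole circle. So the second harmonic of
$(b\cdot e)\,\big((c_1u_2-c_2u_1)\cdot e\big)$ vanishes. That is impossible
for a product of two non-zero real linear forms.

{\it Second case: $\dim\mathcal N=3$.} Choose $N$ to minimize $w$ on
$\Lambda_y$. For $e$ interior to the arc $E_N$, the interval $I(-e)$ has
positive length. Let $u_+,u_-$ be the two unit zeros of $\varphi_y$. Since
$\varphi_y$ changes sign at each, $\Lambda_y$ contains sequences that tend to
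$N$ from the directions $u_+$ and $u_-$. As $w$ is Lipschitz, minimality gives
\begin{equation}\label{minimal}
0\leq G(u_\pm)=w\min_{A\in I(e)}A\,u_\pm\cdot e,\qquad e\in E_N.
\end{equation}
Take a short closed arc $E'$ of positive length, interior to $E_N$, on which
neither $u_+\cdot e$ nor $u_-\cdot e$ vanishes. For $e\in E'$, let $A(e)$ be
the endpoint of $I(e)$ that minimizes $A\,u_+\cdot e$.

We claim that $A(e)=0$ on $E'$. If $u_+\cdot e$ and $u_-\cdot e$ have opposite
signs, \eqref{minimal} gives $I(e)=\{0\}$. If they have the same sign, then
$u_+$ and $u_-$ are independent and $A(e)$ realizes both minima. The vector
$A(e)e$ is then constant on $E'$, which again forces $A(e)=0$.

For $u$ near $u_+$ and $e\in E'$, the number $\varphi_{x(e)}(u)$ has the sign
of $u_+\cdot e$. The first term in \eqref{G} therefore vanishes, and
$G(u)=\min_{B\in I(-e)}B\varphi_y(u)$. As $\varphi_y$ takes both signs near
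$u_+$, the interval $I(-e)$ is the same for all $e\in E'$. Call it $I$. The
midpoint of the two ends of $E'$ is $te$, with $e\in E'$ and $0<t<1$. By
convexity, $-te+BN\in\mathcal N$ for every $B\in I$. Thus $t^{-1}I\subset I$,
which is impossible for a bounded interval of positive length.
\end{proof}

Call $(y,N)$ a {\it flag} if $y\in\partial K\cap H_N$. To a flag we attach the
inner unit normal $e$ of $K_N$ at $y$, the {\it opposite point} $x=y+we$, and
the numbers $A,B$ defined by
$$\nu(x)=\frac{e+AN}{\sqrt{1+A^2}},\qquad
\nu(y)=\frac{-e+BN}{\sigma},\qquad \sigma=\sqrt{1+B^2}.$$
We also put
$$\lambda=A+B,\qquad f=N\times e,\qquad \tau=(Be+N)/\sigma.$$
Then $f,\tau$ is an orthonormal basis of $T_y$. All these data are continuous
on the compact space of flags. The data of a second flag $(y',N)$ in the same
plane will carry primes.

\begin{lemma}\label{twopoint}
For any two flags $(y,N)$, $(y',N)$ and any $p\in F_N$,
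\begin{equation}\label{identity}
\lambda(y'-y)+wA(e'-e)-w(B'-B)e'=(\lambda-\lambda')(x'-p).
\end{equation}
If $F_N$ is not a single point, then one of the following holds.
\begin{enumerate}
\item $A=B=0$ for all flags in $H_N$.
\item $K_N$ is a disc, and a sphere is tangent to $\partial K$ along its
boundary.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $v=A(x-p)+B(y-p)\in N^\perp$. By \eqref{G},
$G(u)=v\cdot u-\lambda h_{F_N-p}(u)$ for every flag in $H_N$. Hence
$$(v-v')\cdot u=(\lambda-\lambda')\,h_{F_N-p}(u)\quad\text{for all }u\perp N.$$
If $F_N=\{p\}$, the right side is zero. Otherwise $h_{F_N-p}$ is not linear on
$N^\perp$, and so $\lambda=\lambda'$. In both cases $v=v'$, that is,
$$\lambda(y-p)+wAe=\lambda'(x'-p)-wB'e'.$$
Substituting $y-p=(x'-p)-we'-(y'-y)$ gives \eqref{identity}.

If $F_N$ is not a point, $\lambda$ and $Ax+By$ are thus the same for all flags
in $H_N$. If $\lambda=0$, the vector $Ax+By=wAe$ is constant, so $A=B=0$. If
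$\lambda\neq0$, all normals of $K_N$ pass through $(Ax+By)/\lambda$, and $K_N$
is a disc with this centre. Then $A=B=\lambda/2$ is constant, which gives the
tangent sphere.
\end{proof}

\begin{lemma}\label{linear}
Let $(y,N)$ be a flag, let $p\in F_N$, and suppose that $\nu$ has a symmetric
differential $S_y$ at $y$. Then
\begin{equation}\label{curvature}
wA\sigma\,S_y(f,f)-w\sigma^2\,\frac{(x-p)\cdot f}{(x-p)\cdot e}\,
S_y(f,\tau)=\lambda.
\end{equation}
\end{lemma}
\begin{proof}
Let $y'$ move along the boundary of $K_N$, with velocity $f$ at $y$. The
quantities $e',B',\sigma'$ are smooth functions of $\nu(y')$, so they are
differentiable at $y$, and $\dot e$ is parallel to $f$. Differentiate
$\sigma'\nu(y')=-e'+B'N$ and take scalar products with $f$ and $\tau$. This
gives
$$\dot e=-\sigma S_y(f,f)f,\qquad \dot B=\sigma^2S_y(f,\tau).$$
By \eqref{identity}, the vector $\lambda f+wA\dot e-w\dot Be$ is a multiple of
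$x-p$. This is \eqref{curvature}.
\end{proof}

For $\rho\geq0$ define
$$U_\rho=\{y\in\partial K:\ wA\sigma=\rho\lambda
\text{ for every flag }(y,N)\}.$$
This set is closed, by (b). By Lemma \ref{linear}, it contains every point
near which $\partial K$ coincides with a sphere of radius $\rho$. The defining
equation has a simple meaning. Put $c=y-\rho\nu(y)$ and $r=\rho/\sigma$. Then
$x-c=(w-r)e+rBN$, so for any flag
\begin{equation}\label{meaning}
wA\sigma=\rho\lambda\iff c\text{ lies on the normal line of }\partial K
\text{ at }x.
\end{equation}

\begin{lemma}\label{zero}
The set $U_0$ is empty.
\end{lemma}
\begin{proof}
Suppose that $y\in U_0$. For $N\in\Lambda_y$ write $e_N$ and
$x_N=y+w(N)e_N$ for the data of $(y,N)$. Since $A=0$, we have $\nu(x_N)=e_N$.
The vector $e_N$ is the normalized projection of $-\nu(y)$ onto $N^\perp$, so
$N\mapsto x_N$ is a Lipschitz curve in $\partial K$. Its velocity is almost
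everywhere orthogonal to $x_N-y$. Hence $w(N)=|x_N-y|$ is a constant $w_0$ on
$\Lambda_y$, and
\begin{equation}\label{tangent}
x_N=y+w_0\,\nu(x_N).
\end{equation}

We claim that if $N,N'\in\Lambda_y$, $\nu(y)\cdot N\neq0$ and
$x_{N'}\in H_N$, then $N'=N$. Indeed, $[y,x_{N'}]$ is then a diameter of
$K_N$, so it is normal to $K_N$ at $y$, and $e_{N'}=e_N$. The vectors $\nu(y)$
and $e_N$ are independent. Both $N$ and $N'$ lie in their span and are
orthogonal to $e_N$. So $N'=\pm N$, and (a) excludes the minus sign.

Fix $N_0\in\Lambda_y$ with $\nu(y)\cdot N_0\neq0$. By the claim,
$N\mapsto x_N$ is injective near $N_0$. As $\Lambda_y\setminus\{N_0\}$ is
connected, the points $x_N$ with $N\neq N_0$ lie strictly on one side of
$H_{N_0}$. By (b), there are planes $H_M$, with $M$ arbitrarily close to
$N_0$, that have $x_{N_0}$ strictly on the other side. By the intermediate
value theorem, such a plane meets the curve in two distinct points $z,z'$,
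which can be chosen to tend to $x_{N_0}$ as $M\to N_0$.

Apply \eqref{identity} to the flags $(z,M)$ and $(z',M)$; the symbols
$e,A,B,\ldots$ now refer to these flags. By \eqref{tangent}, $B'=B$ and
$z'-z=-(w_0/\sigma)(e'-e)$. Thus
$$(\lambda-wA\sigma/w_0)(z'-z)=(\lambda-\lambda')(x'-p).$$
For $M$ near $N_0$, the vector $z'-z$ is almost orthogonal to $e'$. By
\eqref{bounds} it is not parallel to $x'-p$. Hence $wA\sigma=w_0\lambda$. By
\eqref{meaning} and \eqref{tangent}, the normal line at the point opposite to
$z$ passes through $y$. The same holds for $z'$.

These two opposite points are distinct, because $K_M$ is smooth, and both tend
to $y$. So there are points other than $y$, arbitrarily close to $y$, whose
normal lines pass through $y$. This cannot happen on a $C^1$ surface.
\end{proof}

\begin{proposition}\label{start}
There is $\rho>0$ such that $U_\rho$ is not empty.
\end{proposition}
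\begin{proof}
Take $y,\kappa,\beta$ from Theorem \ref{umbilic}. Let $\Lambda'$ be the closed
set of $N\in\Lambda_y$ for which the flag $(y,N)$ satisfies
\begin{equation}\label{homogeneous}
\kappa\,wA\sigma=\beta\lambda.
\end{equation}

Suppose that $N\in\Lambda_y$ and $F_N=\{p\}$. Let
$(Q,\gamma)\in\mathcal P(y)$ be the limit along a sequence $y_j\to y$. By (b),
choose $N_j\in\Lambda_{y_j}$ tending to $N$. Any points $p_j\in F_{N_j}$ tend
to $p$. Write \eqref{curvature} for $(y_j,N_j)$ and $p_j$, divide by
$1+\tr S_{y_j}$, and pass to the limit:
$$wA\sigma\,Q(f,f)-w\sigma^2\,\frac{(x-p)\cdot f}{(x-p)\cdot e}\,Q(f,\tau)
=\gamma\lambda.$$
This equation is linear in $(Q,\gamma)$, so it holds for
$(\kappa\Pi_y,\beta)$. Thus $N\in\Lambda'$. Clearly $\Lambda'$ also contains
every $N\in\Lambda_y$ with $A=B=0$.

{\it First case: $\Lambda'\neq\Lambda_y$.} Take a short arc
$J\subset\Lambda_y\setminus\Lambda'$, with distinct ends $N_1,N_2$. By Lemma
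\ref{twopoint}, for each $N\in J$ a sphere $\Sigma_N$ is tangent to
$\partial K$ along $\partial K\cap H_N$. For distinct $N,N'\in J$ we may
assume $|N\times N'|<s_0$. By (c), the line $H_N\cap H_{N'}$ is then not
tangent to $K$, so it meets $\partial K$ at $y$ and at a second point. The
spheres $\Sigma_N$ and $\Sigma_{N'}$ are tangent at $y$ and share that second
point, so they are equal. Thus all $\Sigma_N$ are one sphere $\Sigma$.

The planes $H_{N_1}$ and $H_{N_2}$ cross inside $K$. So the open set of points
$z\in\partial K$ with $\psi_z(N_1)>0>\psi_z(N_2)$ is not empty. Each of its
points lies in some $H_N$ with $N\in J$, hence in $\Sigma$. Therefore
$U_\rho\neq\emptyset$, where $\rho$ is the radius of $\Sigma$.

{\it Second case: $\Lambda'=\Lambda_y$.} If $\kappa=0$, then $A=-B$ and
$\nu(x)=-\nu(y)$ for all $N\in\Lambda_y$. The opposite point $x$ is then
independent of $N$, and $\Lambda_y$ lies in the great circle orthogonal to
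$x-y$. This contradicts (a). So $\kappa>0$, and \eqref{homogeneous} says that
$y\in U_\rho$ with $\rho=\beta/\kappa$. By Lemma \ref{zero}, $\rho>0$.
\end{proof}

It remains to show that the condition defining $U_\rho$ determines the surface
locally.

\begin{proposition}\label{open}
Let $\rho>0$ and $y\in U_\rho$. Then a neighbourhood of $y$ in $\partial K$
lies on the sphere of radius $\rho$ centred at $c=y-\rho\nu(y)$.
\end{proposition}
\begin{proof}
Put $\Phi(z)=|z-c|^2-\rho^2$. Let $y'\in\partial K\setminus\{y\}$ be close to
$y$, and put $\omega=(y'-y)/|y'-y|$. Below, $C$ denotes positive constants
independent of $y'$.

The line $yy'$ is almost tangent to $K$, so (c) applies to it. The two normals
$N_\pm$ span $\omega^\perp$, with $|N_+\times N_-|\geq s_0$, and $\nu(y)$ is
almost in $\omega^\perp$. Hence one of them, say $N$, satisfies
$|\nu(y)\cdot N|\geq1/C$. We use the flags $(y,N)$ and $(y',N)$. Then
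$|B|\geq1/C$. Put $r=\rho/\sigma$, so that $\rho\eta/D\leq r\leq\rho$. Since
$y\in U_\rho$, we have $wA=r\lambda$ and $wB=(w-r)\lambda$. Together with
\eqref{bounds}, this gives
$$1/C\leq|\lambda|\leq C.$$

We have $y-c=-re+rBN$, and we can write
$$y'-c=-ae'+bf'+rBN.$$
By uniform continuity on the space of flags, $a-r$ and $b$ tend to $0$ as
$y'\to y$. As $wA=r\lambda$, the left side of \eqref{identity} equals
$$\lambda b\,f'+\big[\lambda(r-a)-w(B'-B)\big]e'.$$
It is a multiple of $x'-p$, whose $e'$-component is at least $\eta$ and whose
length is at most $D$. Consequently
$$|b|\leq C\big(|r-a|+|B'-B|\big).$$
Put $g=(y'-c)\cdot\tau'=(rB-aB')/\sigma'$. Then
$$\Phi(y')=a^2+b^2-r^2,\qquad r(B'-B)=(r-a)B'-\sigma'g.$$
The first equality gives $|r-a|\leq C(|\Phi(y')|+b^2)$. The second then gives
$|b|\leq C(|g|+|\Phi(y')|+b^2)$. For $y'$ near $y$ the term $b^2$ can be
absorbed. So there is a constant $C_0>0$ such that
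\begin{equation}\label{gronwall}
|(y'-c)\cdot f'|\leq C_0\big(|(y'-c)\cdot\tau'|+|\Phi(y')|\big).
\end{equation}

We have $\omega\perp N$, and $\omega\cdot\nu(y')\to0$ as $y'\to y$. Hence
$\omega\cdot e'\to0$, so $|\omega\cdot f'|\to1$ and $\omega\cdot\tau'\to0$.
Choose $\varepsilon>0$ so small that, on
$W=\{z\in\partial K:\ |z-y|\leq\varepsilon\}$, every $y'\neq y$ satisfies
\eqref{gronwall} and
\begin{equation}\label{radial}
|\omega\cdot f'|-C_0|\omega\cdot\tau'|\geq1/2.
\end{equation}

Suppose that $\Phi$ is not identically zero on $W$. Let $y'$ maximize
$$|\Phi(z)|\exp(-5C_0|z-y|)$$
on $W$. Then $\Phi(y')\neq0$, so $y'\neq y$. Let $s$ be the sign of
$\Phi(y')$. Apply the Lagrange multiplier rule on the $C^1$ surface
$\partial K$, with a non-negative multiplier for the constraint
$|z-y|\leq\varepsilon$. It gives a number $m\geq5C_0|\Phi(y')|$ such that
$$2s\,(y'-c)\cdot t=m\,\omega\cdot t\quad\text{for all }t\in T_{y'}.$$
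Taking $t=f'$ and $t=\tau'$, and using \eqref{radial} and \eqref{gronwall}, we
obtain
$$m/2\leq m\big(|\omega\cdot f'|-C_0|\omega\cdot\tau'|\big)
\leq2C_0|\Phi(y')|.$$
This contradicts $m\geq5C_0|\Phi(y')|>0$. So $\Phi=0$ on $W$.
\end{proof}

Take $\rho$ from Proposition \ref{start}. The set $U_\rho$ is non-empty and
closed. It is open by Proposition \ref{open} and Lemma \ref{linear}. Hence
$U_\rho=\partial K$. By Proposition \ref{open}, the map
$y\mapsto y-\rho\nu(y)$ is locally constant, and therefore constant. Thus $K$
is a ball of radius $\rho$. \qed

\section{Remark and open questions}
Theorem \ref{main} extends to sections of any dimension at least $2$.

\begin{theorem}
Let $K,L\subset\R^n$ be convex bodies with $L\subset\operatorname{int}K$, and
let $2\leq k\leq n-1$. Suppose that $K\cap H$ has constant width for every
$k$-flat $H$ that meets $L$ but not its interior. Then $K$ is a ball.
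\end{theorem}
\begin{proof}
Fix $a\in\operatorname{int}L$. For every $(k+1)$-flat $E$ through $a$, Theorem
\ref{main} applies to $K\cap E$ and $L\cap E$. So all two-dimensional sections
of $K$ through $a$ are discs. Let $y$ be a point of $\partial K$ nearest to
$a$, and let $[y,y^*]$ be the chord through $a$. It is a diameter of each of
these discs that contains it. Hence $K$ is the ball with diameter $[y,y^*]$.
\end{proof}

Theorem \ref{main} also holds when $L$ is only a compact convex set of
dimension at least $3$, since $L|E$ then has interior points for a dense set
of three-dimensional subspaces $E$. When $L$ is a point, the statement is
Montejano's theorem. Our proof does not cover that case, because it needs the
two distinct planes in (c). We do not know the answers to the following
questions.

\begin{question}
Does Theorem \ref{main} hold when $L$ has dimension $1$ or $2$?
\end{question}

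\begin{question}
Let $\delta:S^{n-1}\to\R$ be continuous, $n\geq3$. Suppose that every
hyperplane $\{z\cdot N=\delta(N)\}$ meets the interior of $K$ and cuts $K$ in
a body of constant width. Must $K$ be a ball?
\end{question}

\begin{question}
Apart from concentric balls, are Cartesian ovals of revolution the only pairs
with the equichordal property of Example \ref{oval} in dimension $n\geq3$?
\end{question}

\begin{thebibliography}{99}
\bibitem{AAJM} V. A. Aguilar-Arteaga, R. I. Ayala-Figueroa,
J. Jer\'onimo-Castro, E. Morales-Amaya, An equichordal characterization of the
ellipsoid and the sphere, arXiv:2308.02956.
\bibitem{Alexandrov} A. D. Alexandrov, Almost everywhere existence of the
second differential of a convex function and some properties of convex
surfaces connected with it, {\it Leningrad State Univ. Ann. Math. Ser.}
{\bf 6} (1939), 3--35.
\bibitem{BL} J. A. Barker, D. G. Larman, Determination of convex bodies by
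certain sets of sectional volumes, {\it Discrete Math.} {\bf 241} (2001),
79--96.
\bibitem{BG} G. Bianchi, P. M. Gruber, Characterizations of ellipsoids,
{\it Arch. Math.} {\bf 49} (1987), 344--350.
\bibitem{Clarke} F. H. Clarke, {\it Optimization and Nonsmooth Analysis},
Wiley, 1983.
\bibitem{Danskin} J. M. Danskin, The theory of max-min, with applications,
{\it SIAM J. Appl. Math.} {\bf 14} (1966), 641--664.
\bibitem{Howard} R. Howard, Convex bodies of constant width and constant
brightness, {\it Adv. Math.} {\bf 204} (2006), 241--261.
\bibitem{HH} R. Howard, D. Hug, Nakajima's problem: convex bodies of constant
width and constant brightness, arXiv:math/0601499.
\bibitem{MMO} H. Martini, L. Montejano, D. Oliveros, {\it Bodies of Constant
Width}, Birkh\"auser, 2019.
\bibitem{Montejano} L. Montejano, A characterization of the Euclidean ball in
terms of concurrent sections of constant width, {\it Geom. Dedicata} {\bf 37}
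(1991), 307--316.
\bibitem{Morales} E. Morales-Amaya, Convex bodies with centrally symmetric
sections, arXiv:2307.07624.
\bibitem{RW} R. T. Rockafellar, R. J.-B. Wets, {\it Variational Analysis},
Springer, 1998.
\bibitem{Schneider} R. Schneider, {\it Convex Bodies: The Brunn--Minkowski
Theory}, second edition, Cambridge University Press, 2014.
\bibitem{Zawalski} B. Zawalski, On flat shadow boundaries from point light
sources and the characterization of ellipsoids, arXiv:2603.29130.
\bibitem{Counter} A convex counterexample to the Barker--Larman problem in
dimension 4, arXiv:2612.32525.
\end{thebibliography}
\end{document}
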